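\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand*{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Zeta Functions for $G_2$:\\ the Riemann Hypothesis by a Degree Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki and Weng proved the Riemann Hypothesis for the two zeta functions attached to $G_2$ and its maximal parabolic subgroups. We give a short proof which can be checked by hand. After the Hadamard product of the Riemann zeta function is truncated, the problem concerns a polynomial, all of whose zeros are accounted for by five explicit real zeros and by sign changes on the central line.
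\end{abstract}

\section{Introduction}

Starting from his high rank zeta functions of number fields, Weng attached a zeta function $\xi_{\Q}^{G/P}(s)$ to a reductive group $G$ and a maximal parabolic subgroup $P$ (\cite{W}). It is a finite sum of products of completed Riemann zeta functions, with rational functions as coefficients. Such zetas have a functional equation (\cite{Ko}) and are expected to satisfy the Riemann Hypothesis (RH). This is known for several groups of small rank, for example $SL(2)$ and $Sp(4)$ (\cite{LS,S}). For the exceptional group $G_2$ the result is the following.

\bigskip\noindent
{\bf Theorem} (Suzuki--Weng \cite{SW}). {\it For $P=P_{\mathrm{long}}$ and for $P=P_{\mathrm{short}}$,}

\noindent
(1) {\it the function $\xi_{\Q}^{G_2/P}(s)$ is meromorphic with exactly four poles. For $P_{\mathrm{long}}$ these are double poles at $0,1$ and simple poles at $-1,2$. For $P_{\mathrm{short}}$ they are simple poles at $-2,0,1,3$;}

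\noindent
(2) $\xi_{\Q}^{G_2/P}(1-s)=\xi_{\Q}^{G_2/P}(s)$;

\noindent
(3) {\it every zero of $\xi_{\Q}^{G_2/P}(s)$ has real part $1/2$.}

\bigskip
The proof in \cite{SW} clears denominators to reach an entire function $Z(s)=g(s)-g(1-s)$. It locates the zeros of a factor of $g$ and establishes a product formula for that factor. It then excludes zeros of $Z$ region by region, using Stirling's formula and a bound for gaps between zeros of $\zeta(s)$. Four zero counts in rectangles are left to a computer. Ki \cite{Ki} later treated ten zetas, including these two, by a unified method, and the zeros are known to be simple as well. As explained in \cite[\S\S1,\,3]{KKS}, that method also rests on the zeros and the Hadamard product of an auxiliary function, and it still needs numerical computation for the low zeros.

Here we prove the whole Theorem, and the simplicity of the zeros, without locating the zeros of $g$ and without estimating $g$ or $Z$ off the central line. We truncate the Hadamard product of the Riemann zeta function, so that $g$ becomes a polynomial of even degree $n$ and $\deg Z\le n-1$. Five real zeros of $Z$ survive the truncation. Above a small height, one term of $g$ dominates the others on the central line, and this forces $n-6$ sign changes. Since $5+(n-6)=n-1$, there is no room for another zero. Hurwitz's theorem then removes the truncation. The only numerical information on $\zeta(s)$ that we use is the position of its first two zeros, which goes back to Gram and Backlund.

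Several ingredients are borrowed. The decomposition $Z(s)=g(s)-g(1-s)$, the five real zeros and the choice of the dominant term come from \cite{SW}. Lemma \ref{lem_mod}\,(i) and its factor-by-factor proof are in \cite{LS}. Counting zeros through the variation of an argument is the Hermite--Biehler method; see \cite{V} for its use with functions of this kind. Passing through polynomials follows P\'olya \cite{P} and de Bruijn \cite{dB}, and exhausting a known number of zeros by the sign changes of a dominant term is the method of \cite{RS}. What we add is that the count is exact for $G_2$, together with the estimates which show it. No lemma of these papers is assumed.

\bigskip
Section 2 recalls the two zetas. Section 3 reduces the Theorem to a statement on entire functions and introduces the truncation. Section 4 studies the dominant term, and Section 5 counts the zeros. Two lemmas on the Hadamard product are proved in Section 6.

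\section{Zetas for $G_2$}

Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, $P_1=P_{\mathrm{long}}$ and $P_2=P_{\mathrm{short}}$. The two zetas are normalized residues of the period of $G_2$ over $\Q$. They are defined in \cite[\S3.2]{SW} by the following formulas.

\begin{defi}
\begin{align*}
&\xi_{\Q}^{G_2/P_1}(s):=\\
&\ \Bigl(\frac{\xi(2)}{s-2}-\frac1{2s-2}\Bigr)\xi(s+1)\xi(2s)\xi(3s)
-\frac{\xi(s)\xi(2s)\xi(3s)}{(3s-2)(s+1)}
-\frac{\xi(s)\xi(2s)\xi(3s-1)}{3s(2s-2)}\\
&\ -\Bigl(\frac{\xi(2)}{s+1}-\frac1{2s}\Bigr)\xi(s-1)\xi(2s-1)\xi(3s-2)\\
&\ -\frac{\xi(s)\xi(2s-1)\xi(3s-2)}{(3s-1)(s-2)}
-\frac{\xi(s)\xi(2s-1)\xi(3s-1)}{2s(3s-3)},\\[8pt]
&\xi_{\Q}^{G_2/P_2}(s):=\\
&\ \Bigl(\frac{\xi(2)}{s-3}-\frac1{2s}\Bigr)\xi(s+2)\xi(2s)
-\frac{\xi(s+1)\xi(2s)}{(s-1)(s+2)}
-\frac{\xi(s)\xi(2s)}{(2s-2)(s+1)}\\
&\ -\Bigl(\frac{\xi(2)}{s+2}-\frac1{2s-2}\Bigr)\xi(s-2)\xi(2s-1)
-\frac{\xi(s-1)\xi(2s-1)}{s(s-3)}
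-\frac{\xi(s)\xi(2s-1)}{2s(s-2)}.
\end{align*}
\end{defi}

Both functions are meromorphic. For $j=1,2$ let $h_j(s)$ be the sum of the first three terms. By $\xi(1-s)=\xi(s)$, the substitution $s\mapsto1-s$ turns these into the last three terms, in the same order. Hence
\begin{equation}\label{fe}
\xi_{\Q}^{G_2/P_j}(s)=h_j(s)+h_j(1-s),
\end{equation}
which proves part (2) of the Theorem.

\section{Proof of the RH. Preliminaries}

\subsection{Auxiliary entire functions}

Let $\chi(s)=s(s-1)\xi(s)$ and $A=\pi/3-1$. Then $\chi$ is entire, and
\begin{equation}\label{basic}
\chi(1-s)=\chi(s),\qquad \chi(1)=1,\qquad \chi(2)=1+A.
\end{equation}
Define
\begin{align*}
M_1(s)&=(s-1)^2(3s-2)(As-A+1)\,\chi(s+1)\chi(2s)\chi(3s),\\
N_1(s)&=(s-1)(s-2)\,\chi(s)\chi(2s)\bigl[2(s-1)\chi(3s)+(s+1)\chi(3s-1)\bigr],\\
M_2(s)&=(s-1)^2(s-2)(As+3)\,\chi(s+2)\chi(2s),\\
N_2(s)&=(s-2)(s-3)\,\chi(2s)\bigl[2(s-1)\chi(s+1)+(s+2)\chi(s)\bigr],
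\end{align*}
and
\[
g_j(s)=M_j(s)-N_j(s),\qquad Z_j(s)=g_j(s)-g_j(1-s).
\]
Direct substitution, using nothing but \eqref{basic}, gives
\begin{align*}
g_1(0)&=g_1(1)=0, & g_1(\tfrac13)&=g_1(\tfrac23)=-\tfrac4{27}(3-2A)\chi(\tfrac23)\chi(\tfrac43),\\
g_2(-1)&=g_2(2)=0, & g_2(0)&=g_2(1)=-6(1+A).
\end{align*}
Also $Z_j(1/2)=0$. So $Z_j$ vanishes at the five roots of $q_j$, where
\[
q_1(s)=s(s-1)(2s-1)(3s-1)(3s-2),\qquad q_2(s)=s(s-1)(2s-1)(s+1)(s-2),
\]
and $F_j:=Z_j/q_j$ is entire. Put
\[
p_1(s)=12s^2(s-1)^2(s+1)(s-2),\qquad p_2(s)=4s(s-1)(s+2)(s-3).
\]
Inserting $\xi(z)=\chi(z)/(z(z-1))$ in $h_j$, we find term by term that $p_jq_jh_j=g_j$. Under $s\mapsto1-s$ the polynomial $p_j$ is invariant and $q_j$ changes sign. Thus \eqref{fe} becomes
\[
\xi_{\Q}^{G_2/P_j}(s)=F_j(s)/p_j(s).
\]
No root of $p_j$ is on the central line. Therefore parts (1) and (3) of the Theorem both follow from the next statement.

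\begin{thm}\label{thm_F}
For $j=1,2$, all zeros of $F_j(s)$ are simple and have real part $1/2$.
\end{thm}

We note at once that $F_j\not\equiv0$. Indeed,
\[
Z_1(2)=4\chi(3)\chi(4)V,\qquad Z_2(3)=12\chi(5)V,\qquad V:=(1+A)\chi(6)-1-16A,
\]
and $V>0$ because $\chi(6)=4\pi^3/63>1.9>1+16A$.

\subsection{Truncation}

Let $\rho=\beta+i\gamma$ run over the zeros of $\chi$, with multiplicity. We use two classical facts.

\begin{enumerate}
\item[(F1)] (\cite[Chapters 8, 12, 13]{D}) The zeros satisfy $0<\beta<1$ and are permuted by $\rho\mapsto\bar\rho$ and by $\rho\mapsto1-\bar\rho$. The polynomials
\[
\chi_H(s)=\prod_{|\gamma|\le H}\Bigl(1-\frac s\rho\Bigr)
\]
converge to $\chi_\infty:=\chi$ locally uniformly as $H\to\infty$. Moreover
$\sum_\rho 2\beta|\rho|^{-2}=2+C-\log4\pi=0.04619\ldots$, where $C$ is Euler's constant.

\item[(F2)] (\cite{G,B}; see \cite[Chapter 6]{E}) There are exactly two zeros with $0\le\gamma\le22$. They are $\frac12+i\gamma_1$ and $\frac12+i\gamma_2$, with $14.1<\gamma_1<14.2$ and $21<\gamma_2<21.1$.
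\end{enumerate}

The symmetry $\rho\mapsto1-\bar\rho$ shows that, for any function $w\ge0$ and any $H\le\infty$,
\begin{equation}\label{avg}
\sum_{|\gamma|\le H}\beta\,w(\gamma)=\frac12\sum_{|\gamma|\le H}w(\gamma).
\end{equation}
Put $A_H=\chi_H(2)-1$ and $S_H=\sum_{|\gamma|\le H}\gamma^{-2}$. Then $A_\infty=0.04719\ldots$. Since $|\gamma|>14$, we have $|\rho|^{-2}<\gamma^{-2}<\frac{197}{196}|\rho|^{-2}$, so (F1) and \eqref{avg} give $0.046<S_\infty<0.0465$. Hence there is $H_0\ge22$ such that
\begin{equation}\label{num}
0.047<A_H<0.0472,\qquad 0.046<S_H<0.0465\qquad(H_0\le H\le\infty).
\end{equation}

For finite $H$, the polynomial $\chi_H$ is real, of even degree, and has positive leading coefficient. Its zeros are permuted by $\rho\mapsto1-\rho$, and $\chi_H(0)=1$. So the pair $(\chi_H,A_H)$ satisfies \eqref{basic}. We may therefore form $M_j,N_j,g_j,Z_j,F_j$ from $(\chi_H,A_H)$ in place of $(\chi,A)$, and \emph{$Z_j$ still vanishes at the five roots of $q_j$}.

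From now on $H_0\le H\le\infty$, and all these functions are formed from $(\chi_H,A_H)$. Sums and products over $\rho$ are restricted to $|\gamma|\le H$. We omit the index $H$ unless it varies.

\section{Proof of the RH: first step}

Put $R_1=13/3$ and $R_2=6.8$. In this section we show that $M_j$ dominates $N_j$ from height $R_j$ on, and that its argument at that height is still small.

\begin{prop}\label{prop_main}
Let $j=1,2$ and $s=\frac12+it$.
\begin{enumerate}
\item[{\rm (a)}] We have $|N_j(s)|<|M_j(s)|$ for $t\ge R_j$.
\item[{\rm (b)}] If $H$ is finite, then $M_j(s)$ has a continuous argument $\varphi_j(t)$ on $t\ge R_j$ with
\[
\varphi_j(R_j)<\frac{5\pi}2,\qquad \lim_{t\to\infty}\varphi_j(t)=\frac\pi2\deg M_j.
\]
\end{enumerate}
\end{prop}

We need one lemma on the modulus of $\chi$ and one on its argument. Their proofs are in Section 6.

\begin{lem}\label{lem_mod}
For $z=\sigma+it$ with $\sigma>0$ put $\Theta(z)=|\chi(z)/\chi(z+1)|$. Then
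\begin{enumerate}
\item[{\rm (i)}] $\Theta(z)\le1$;
\item[{\rm (ii)}] $\Theta(z)\le e^{-0.046\,\sigma}$ if $\sigma\le3/2$ and $4\le t\le14$;
\item[{\rm (iii)}] $\Theta(\frac12+it)\le\frac56$ if $13\le t\le15.6$, and $\Theta(\frac12+it)\le\frac{49}{53}$ if $15.6\le t\le22.5$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem_arg}
Let $H$ be finite and $\sigma\ge1$. Then $\chi(\sigma+it)$ has an argument $\theta_\sigma(t)$, continuous in $t$, which tends to $\frac\pi2\deg\chi$ as $t\to\infty$ and satisfies
\[
\frac{\theta_\sigma(t)}{\sigma-\frac12}\le\frac t{16}\quad(0\le t\le9),\qquad
\frac{\theta_\sigma(13)}{\sigma-\frac12}<1.7,\qquad
\frac{\theta_\sigma(13.6)}{\sigma-\frac12}<2.9.
\]
\end{lem}

In the rest of this section $s=\frac12+it$ with $t>0$. Note that $M_j(s)\ne0$, because $\chi$ has no zero with real part $\ge1$.

\subsection{Proof of (a)}

\subsubsection{Case of $P_{\mathrm{long}}$}

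We have $|s+1||s-2|=t^2+\frac94$. The arithmetic-geometric mean inequality gives $2|s-1||s-2|\le2t^2+\frac52$, and Cauchy's inequality gives $|s-1||3s-2|\ge3t^2+\frac14$. Hence
\[
\Bigl|\frac{N_1(s)}{M_1(s)}\Bigr|\le
\frac{\Theta(s)}{|As-A+1|}\cdot
\frac{2t^2+\frac52+(t^2+\frac94)\,\Theta(\frac12+3it)}{3t^2+\frac14}.
\]
Suppose that $|As-A+1|\ge\mu\,\Theta(s)$ and $\Theta(\frac12+3it)\le1-\delta$, with $\mu>1$ and $\delta\ge0$. Then the right-hand side is less than $1$ as soon as
\begin{equation}\label{crit}
(\mu-1)\bigl(3t^2+\tfrac14\bigr)+\delta\bigl(t^2+\tfrac94\bigr)>4.5.
\end{equation}
By \eqref{num},
\[
|As-A+1|^2=(1-A/2)^2+A^2t^2>0.953+0.0022\,t^2.
\]
Lemma \ref{lem_mod} gives $\Theta(s)^{-2}\ge1$ always, and $\Theta(s)^{-2}\ge e^{0.046}>1.047$ for $4\le t\le14$. This yields the second column of the table below, and so the value of $\mu$. The value of $\delta$ comes from Lemma \ref{lem_mod}\,(iii) and (i).
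\[
\begin{array}{c|c|c|c|c}
\text{range}&|As-A+1|^2\,\Theta(s)^{-2}&\mu&\delta&\text{left side of \eqref{crit}}\\ \hline
13/3\le t\le5.2&>1.041&1.02&1/6&>4.63\\
5.2\le t\le7.5&>1.060&1.029&4/53&>4.56\\
7.5\le t&>1.076&1.03&0&>5.06
\end{array}
\]
The lower bounds involved increase with $t$, so each row is checked at its left endpoint. Thus \eqref{crit} holds for all $t\ge R_1$. \hfill$\Box$

\subsubsection{Case of $P_{\mathrm{short}}$}

Here $|s+2||s-3|=t^2+\frac{25}4$ and $2|s-1||s-3|\le2t^2+\frac{13}2$. Hence
\[
\Bigl|\frac{N_2(s)}{M_2(s)}\Bigr|\le
\frac{(2t^2+\frac{13}2)\,\Theta(s+1)+(t^2+\frac{25}4)\,\Theta(s)\Theta(s+1)}{(t^2+\frac14)\,|As+3|},
\]
and $|As+3|^2>3.023^2+(0.047\,t)^2$ by \eqref{num}.

Let $6.8\le t\le14$. Lemma \ref{lem_mod}\,(ii) gives $\Theta(s+1)\le e^{-0.069}<0.934$ and $\Theta(s)\Theta(s+1)\le e^{-0.092}<0.913$. So the numerator is less than $2.781\,t^2+11.78$, while the denominator exceeds $3.023\,t^2+0.75$. The quotient is less than $1$, since $0.242\cdot6.8^2>11.03$.

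Let $t\ge14$. Then $|As+3|>3.09$. By Lemma \ref{lem_mod}\,(i) the numerator is at most $3t^2+12.75<3.09\,t^2$, so the quotient is again less than $1$. \hfill$\Box$

\subsection{Proof of (b)}

We add the arguments of the factors of $M_j$:
\begin{align*}
\varphi_1(t)&=\frac{3\pi}2+2\arctan\frac1{2t}+\arctan\frac1{6t}+\arctan\frac{At}{1-A/2}
+\theta_{3/2}(t)+\theta_1(2t)+\theta_{3/2}(3t),\\
\varphi_2(t)&=\frac{3\pi}2+2\arctan\frac1{2t}+\arctan\frac3{2t}+\arctan\frac{At}{3+A/2}
+\theta_{5/2}(t)+\theta_1(2t).
\end{align*}
The limits as $t\to\infty$ follow from Lemma \ref{lem_arg}. Since $\arctan x\le x$ for $x\ge0$, the arctangents at $t=R_j$ contribute at most
\[
\frac7{6R_1}+0.049R_1<0.5,\qquad \frac5{2R_2}+0.016R_2<0.5,
\]
respectively. By Lemma \ref{lem_arg}, the terms in $\theta$ contribute at most
\[
\frac{R_1}{16}+\frac{R_1}{16}+1.7<2.3,\qquad \frac{R_2}8+\frac{2.9}2=2.3,
\]
respectively. Hence $\varphi_j(R_j)<\frac{3\pi}2+2.8<\frac{5\pi}2$. \hfill$\Box$

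\section{Proof of the RH: second step}

\subsection{The degree count}

\begin{prop}\label{prop_poly}
Let $H$ be finite. Then the zeros of the polynomial $F_j$ are simple and of the form $\frac12\pm iu$ with $u>R_j$. Between any two of these numbers $u$ there is a $t$ with $\Re M_j(\frac12+it)=0$.
\end{prop}

\noindent{\bf Proof.}
The number $n=\deg M_j$ is $4+3\deg\chi$ or $4+2\deg\chi$, so it is even. As $\deg N_j<n$, the leading terms of $g_j(s)$ and $g_j(1-s)$ cancel, and
\[
\deg Z_j\le n-1.
\]
Since $g_j$ is real on the real axis,
\begin{equation}\label{line}
Z_j(\tfrac12+it)=2i\,\Im g_j(\tfrac12+it).
\end{equation}
By Proposition \ref{prop_main}\,(b) there are points
\[
R_j<t_2<t_3<\dots<t_{n/2-1}\qquad\text{with}\qquad\varphi_j(t_k)=(k+\tfrac12)\pi.
\]
At $\frac12+it_k$ we have $M_j=(-1)^ki\,|M_j|$. By Proposition \ref{prop_main}\,(a), $\Im g_j$ is nonzero there and has the sign $(-1)^k$. So $Z_j\not\equiv0$, and $Z_j(\frac12+it)$ vanishes in each of the $n/2-3$ intervals $(t_k,t_{k+1})$.

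With their conjugates, these are $n-6$ distinct non-real zeros of $Z_j$. The five roots of $q_j$ bring the total to $n-1$. Hence $Z_j$ has no other zero and no multiple zero. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm_F}}

Let $H\to\infty$. By (F1), $M_{j,H}\to M_{j,\infty}$ and $Z_{j,H}\to Z_{j,\infty}$ locally uniformly. So also $F_{j,H}\to F_{j,\infty}$, where the maximum principle is used near the roots of $q_j$. We saw in \S3.1 that $F_{j,\infty}\not\equiv0$. By Hurwitz's theorem, every zero of $F_{j,\infty}$ is a limit of zeros of the $F_{j,H}$. By Proposition \ref{prop_poly} it has the form $\frac12\pm iu$ with $u\ge R_j$.

Suppose that $\frac12+iu$ is a multiple zero; by conjugation we may take $u\ge R_j$. Then two distinct zeros of $F_{j,H}$ tend to it, and $\Re M_{j,H}$ vanishes at a point between them. Hence $M_{j,\infty}(\frac12+iu)$ is purely imaginary. Now Proposition \ref{prop_main}\,(a) and \eqref{line}, which hold for $H=\infty$ too, give $Z_{j,\infty}(\frac12+iu)\ne0$. This is a contradiction. \hfill$\Box$

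\section{Proof of Lemmas \ref{lem_mod} and \ref{lem_arg}}

\subsection{Proof of Lemma \ref{lem_mod}}

Since $\chi(z+1)=\chi(-z)=\prod_\rho(1+z/\bar\rho)$, we have
\begin{equation}\label{prod}
\Theta(z)^2=\prod_\rho\Bigl|\frac{z-\rho}{z+\bar\rho}\Bigr|^2
=\prod_\rho\Bigl(1-\frac{4\sigma\beta}{(\sigma+\beta)^2+(t-\gamma)^2}\Bigr).
\end{equation}
Every factor lies in $[0,1]$, which proves (i).

For (ii) put $c=25/4$, so that $(\sigma+\beta)^2\le c$. From $1-x\le e^{-x}$ and \eqref{avg},
\[
\Theta(z)\le\exp\Bigl(-\sigma\sum_\rho\frac1{c+(t-\gamma)^2}\Bigr).
\]
The inequality $(t^2+c)^2\le2\cdot14^2\,(t^2-c)$ holds at $t=4$ and at $t=14$. By convexity in $t^2$ it holds between them. As $|\gamma|>14$, it follows that
\[
\bigl(c+(t-\gamma)^2\bigr)\bigl(c+(t+\gamma)^2\bigr)=\gamma^4-2\gamma^2(t^2-c)+(t^2+c)^2\le\gamma^4.
\]
By the arithmetic-geometric mean inequality, the terms for $\rho$ and $\bar\rho$ add up to at least $2\gamma^{-2}$. So the sum is at least $S>0.046$, which proves (ii).

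For (iii) we keep in \eqref{prod} only the two zeros in (F2). With $d_k=|t-\gamma_k|$ this gives
\[
\Theta(\tfrac12+it)\le\frac{d_1}{\sqrt{1+d_1^2}}\cdot\frac{d_2}{\sqrt{1+d_2^2}}.
\]
If $13\le t\le15.6$ or $\gamma_2\le t\le22.5$, then one of the $d_k$ is at most $3/2$, and the product is at most $3/\sqrt{13}<\frac56<\frac{49}{53}$. If $15.6\le t\le\gamma_2$, then $d_1+d_2=\gamma_2-\gamma_1<7$, so $d_1d_2<49/4$. By Cauchy's inequality the product is then at most $d_1d_2/(1+d_1d_2)<\frac{49}{53}$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem_arg}}

The polynomial $\chi(s)$ is a positive multiple of $\prod_\rho(s-\rho)$, so we may take
\[
\theta_\sigma(t)=\sum_\rho\arctan\frac{t-\gamma}{\sigma-\beta}.
\]
This has the stated limit and vanishes at $t=0$. For $0\le t\le14$, \eqref{avg} gives
\[
\theta_\sigma'(t)\le\sum_\rho\frac{\sigma-\beta}{(t-\gamma)^2}
=\bigl(\sigma-\tfrac12\bigr)\sum_\rho\frac1{(t-\gamma)^2}.
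\]
We integrate and separate the first zero from the others. By (F2) and \eqref{num}, the other zeros with $\gamma>0$ satisfy $\gamma>21$ and $\sum2\gamma^{-2}=S-2\gamma_1^{-2}<0.037$. Therefore
\[
\frac{\theta_\sigma(t)}{\sigma-\frac12}\le\sum_{\gamma>0}\frac{2t}{\gamma^2-t^2}
\le t\,\Bigl(\frac2{14.1^2-t^2}+\frac{0.037}{1-t^2/21^2}\Bigr).
\]
The expression in parentheses increases with $t$. At $t=9$, $13$ and $13.6$ it is less than $1/16$, $0.13$ and $0.21$, respectively. The three bounds follow. \hfill$\Box$

\end{document}
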